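\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Eav}{E_{\rm av}}
\newcommand{\Emin}{E_{\rm min}}
\newcommand{\cN}{{\cal N}}

\begin{document}

\title{Typical quantum superpositions with several fixed energy moments:\\ a self-selected energy window and its closing at half the maximal entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Pure states drawn uniformly at a fixed expectation value of energy are known to condense into the ground state and to violate the Boltzmann-Gibbs statistics. This work extends that theory to ensembles in which the first $k$ moments of energy are fixed and all eigenstates remain allowed. For a system of $n$ constituents with a regular spectrum and $2\le k=o(n)$, I prove that a typical state occupies $\max(D^2/N,1)$ eigenstates up to subexponential factors. Here $N$ is the dimension of the Hilbert space and $D$ is the density of states at the prescribed energy. If the entropy exceeds half of its maximal value, the state selects exponentially narrow windows in which it is microcanonical. Below this threshold it condenses, but inside the spectrum. The spectral assumptions are proved for finite-range Ising systems in random fields. Their small subsystems obey the Boltzmann-Gibbs statistics above the threshold and violate it below, although the individual eigenstates are never thermal. A number of moments proportional to $n$ removes the condensation at any given temperature, and this order is optimal.
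\end{abstract}

\maketitle

\section{Introduction}

The usual derivation of quantum thermal equilibrium confines an isolated system to the eigenstates of a narrow energy window. Once this is granted, almost every superposition of these eigenstates makes a small subsystem thermal \cite{PSW,GLTZ}. The window itself is a postulate. One can drop it and give equal probability to all normalized states
\begin{equation}
\Psi=\sum_{i=1}^N C_i\phi_i ,\qquad p_i=|C_i|^2,
\end{equation}
with $\sum_ip_iE_i=\Eav$, where $\phi_i$ are the eigenstates and $E_i$ their energies. This is the quantum micro-canonical (QMC) ensemble \cite{Bender}.

Fine \cite{Fine} found that its occupation numbers follow the algebraic law
\begin{equation}
\langle p_i\rangle\approx\frac1{N[1+\lambda(E_i-\Eav)]},
\label{fine}
\end{equation}
which also appears in Ref.~\cite{Wootters}. He further found that a macroscopic system puts the weight $\Eav/\Emin$ into its ground state, with energies measured from the mean of the spectrum. A subsystem is then in a mixture of its ground state and the infinite-temperature state.

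M\"uller, Gross and Eisert \cite{MGE} proved concentration of measure for this ensemble under conditions on the spectrum. Reimann and Gemmer \cite{RG} identified the onset of condensation as a phase transition. White, Winer and Bernstein \cite{WWB} recently obtained its critical energies and finite-size scaling. All these works fix a single expectation value. At the opposite extreme, one can prescribe entire measurement statistics \cite{Balz} or all mean occupation numbers \cite{Willson}. Fine and Hantschel \cite{FH} asked whether the most probable departure from a narrow window could still give the Boltzmann-Gibbs statistics. They also noted that the energy variance distinguishes the two kinds of equilibrium.

The goal of this work is to solve the problem with $k$ fixed moments of energy, $k=1$ being the QMC case. To my knowledge, the regime $k\ge2$ has not been analyzed before. A small variance confines most of the weight near $\Eav$, but this does not imply equilibrium, because the weight may sit on a few eigenstates. Whether it does turns out to depend on whether the entropy is above or below half of its maximal value.

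Section~\ref{whole} establishes this criterion for the whole system. It also shows how the QMC condensate is approached as the variance grows, and how many moments eliminate condensation. Section~\ref{sub} treats subsystems and gives a class of interacting models for which no spectral assumption is needed. The longer proofs are in the Appendices.

\section{Occupation numbers of the whole system}
\label{whole}

\subsection{Formulation of the problem}

Let $\mu_i$ be a reference probability distribution on the levels, for example the Gibbs distribution. It is assumed to give positive weight to at least $k+1$ distinct energies. I condition the uniform measure on the unit sphere by delta functions imposing
\begin{equation}
\sum_i p_iE_i^{\,j}=\sum_i\mu_iE_i^{\,j},\qquad j=0,1,\dots,k .
\label{con}
\end{equation}
The phases of $C_i$ are then independent and uniform, and $p$ is uniform on the polytope defined by (\ref{con}) and $p_i\ge0$. Angular brackets denote averages over this ensemble. The ensemble depends on $\mu$ only through its first $k$ moments.

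The polytope contains a strictly positive point: add a small weight to every level and compensate on $k+1$ levels charged by $\mu$. Therefore $\sum_i\ln p_i$ has a unique maximizer $p^*$ on it, known as the analytic center. The Lagrange conditions give
\begin{equation}
p_i^*=\frac1{N P(E_i)},
\label{pstar}
\end{equation}
where $P$ is a real polynomial of degree at most $k$ that is positive on the spectrum. For $k=1$ this is the right-hand side of (\ref{fine}). The same form occurs in Burg's spectral estimation \cite{Burg}. I write $\rho^*=\sum_ip_i^*|\phi_i\rangle\langle\phi_i|$.

\subsection{Typical pure state}

The following estimate reduces the problem to the study of $P$. It holds for any spectrum, with or without condensation.

\begin{theorem}
\label{t1}
For all real numbers $a_i$,
\begin{equation}
\Big\langle\Big[\sum_ia_i(p_i-p_i^*)\Big]^2\Big\rangle\le16(k+1)^2\sum_ia_i^2p_i^{*2}.
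\label{lin}
\end{equation}
In particular,
\begin{equation}
\langle p_i\rangle\le\langle p_i^2\rangle^{1/2}\le5(k+1)p_i^* .
\label{single}
\end{equation}
If a Hermitian operator $O$ with $\|O\|\le1$ is supported on the span of a set $B$ of eigenstates, then
\begin{equation}
\big\langle[\langle\Psi|O|\Psi\rangle-\tr\rho^*O]^2\big\rangle\le41(k+1)^2\sum_{i\in B}p_i^{*2}.
\label{obs}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{A}. It uses the representation of a polytope by conditioned exponential variables and the log-concavity of their sums, as in Refs.~\cite{BH,BR}.

\subsection{Macroscopic system}

\subsubsection{Definitions and assumptions}

Consider systems of $n\to\infty$ constituents with $N=e^{ns_\infty}$, $\sum_iE_i=0$ and $|E_i|\le Ln$. Let $\cN(I)$ be the number of levels in an interval $I$. Fix an energy density $u\in(-L,0)$, and put
\[
W_\varepsilon=[n(u-\varepsilon),\,n(u+\varepsilon)].
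\]
There are two assumptions about the spectrum.

(S1) For every $\varepsilon>0$, the fraction of levels with $|E_i|>\varepsilon n$ is exponentially small in $n$.

(S2) There is an entropy density $s>0$ with the following property, where $D=e^{ns}$. For every $\delta>0$ there is $\varepsilon>0$ such that, for large $n$, all intervals $I\subset W_\varepsilon$ satisfy
\begin{equation}
e^{-\delta n}D|I|-1\le\cN(I)\le e^{\delta n}(D|I|+1).
\label{count}
\end{equation}

Condition (S1) holds for any lattice Hamiltonian $H$ with bounded finite-range terms. To see this, split $H$ into finitely many sums of terms with disjoint supports. Convexity of $\ln\tr e^{X}$ then gives $N^{-1}\tr e^{\theta H}\le e^{Cn\theta^2}$. Condition (S2) says that the levels have neither exponentially large gaps nor exponentially large clusters on the scale of their mean spacing. Together the two conditions imply $s<s_\infty$.

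There are also two assumptions about the moments.

(M1) For every $\varepsilon>0$, the $\mu$-weight outside $W_\varepsilon$ is exponentially small.

(M2) There are $k+1$ groups of levels, each of $\mu$-weight at least $e^{-o(n)}$, at mutual distances of at least a constant $b>0$.

The Gibbs distribution at inverse temperature $\beta$ satisfies (M1) if the limit $\zeta=\lim n^{-1}\ln Z$ exists near $\beta$ and is differentiable at $\beta$, with $u=-\zeta'(\beta)$. Here $Z$ is the partition function. Given (S2) and $k=o(n)$, it also satisfies (M2): take the levels in $[nu+2j,nu+2j+1]$ for $j=0,\dots,k$.

For $k=2$, any mean $\Eav=nu+o(n)$ is allowed, with any variance $\Sigma^2=o(n^2)$ that stays away from zero. One can place $\mu$ on three levels next to $\Eav$ and $\Eav\pm2\Sigma$.

\subsubsection{Results}

\begin{theorem}
\label{t2}
Assume (S1), (S2), (M1), (M2) and $2\le k=o(n)$.

(a) In probability,
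\begin{equation}
-\frac1n\sum_ip_i\ln p_i\ \longrightarrow\ \max(2s-s_\infty,\,0).
\label{entropy}
\end{equation}

(b) For all $\delta,\varepsilon>0$ there are at most $k$ intervals in $W_\varepsilon$, independent of $\Psi$, whose total weight tends to one in probability. Their lengths are at most $e^{\delta n}\max(D/N,N^{-1/2})$. Together they contain at most $e^{\delta n}\max(D^2/N,1)$ levels.

(c) Let $s>s_\infty/2$, $s_\infty-s<\gamma<s$ and $\varepsilon>0$. There is a mixture $\omega$ of conventional microcanonical states such that $\|\rho^*-\omega\|_1\to0$ and
\begin{equation}
\sup_{O=O^\dagger,\ \|O\|\le1}\big\langle[\langle\Psi|O|\Psi\rangle-\tr\omega O]^2\big\rangle\to0 .
\label{typ}
\end{equation}
Each state in the mixture is built on an interval of length $e^{-\gamma n}$ in $W_\varepsilon$ that contains exponentially many levels.
\end{theorem}

The proof is in Appendix~\ref{B}. The windows in (b) are exponentially narrower than the prescribed standard deviation of energy. Above the threshold $s=s_\infty/2$, they nevertheless hold enough levels for the microcanonical description to apply. Below it, they close on subexponentially many eigenstates.

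The following estimate, which is not part of the proof, explains the number $D^2/N$. For $k=2$, Eq.~(\ref{pstar}) can take the Lorentzian form
\[
p_i^*=\frac{A}{N[(E_i-x)^2+y^2]} .
\]
The variance is supplied by the overwhelming majority of levels, which lie near $E=0$. This makes $A$ polynomial in $n$. The peak at $x$ has a weight of order $AD/(Ny)$, which must be close to one. Hence $y\sim D/N$, and the peak covers $Dy\sim D^2/N$ levels. When this number drops below one, the peak cannot be resolved by the spectrum.

\subsection{Macroscopic energy variance}

The connection with the QMC condensate appears when the variance is of order $n^2$.

\begin{theorem}
\label{t3}
Assume (S1) and (S2). Let $k=2$, and prescribe the first two moments to be $\alpha nu+o(n)$ and $\alpha n^2u^2+o(n^2)$, where $0<\alpha<1$. For every small $\varepsilon>0$,
\begin{equation}
\Big\|\rho^*-(1-\alpha)\frac{\bf 1}{N}-\alpha\omega\Big\|_1\to0,
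\label{mix}
\end{equation}
where the state $\omega$ is supported on the levels in $W_\varepsilon$.

If $s>s_\infty/2$, then $\omega$ can be chosen as in Theorem~\ref{t2}(c), and (\ref{typ}) holds with $\rho^*$ in place of $\omega$. If $s<s_\infty/2$, a typical state puts the weight $\alpha+o(1)$ on $e^{o(n)}$ levels in $W_\varepsilon$.
\end{theorem}

The proof is in Appendix~\ref{C}. To leading order, the window lies at $x=\sum_ip_iE_i^2/\Eav$ and has the weight $\Eav/x$. In the QMC ensemble the second moment is free and takes the value $\Eav\Emin$. These expressions then reduce to $x=\Emin$ and to the condensate fraction of Ref.~\cite{Fine}. That condensate is thus the endpoint of a family of windows that move through the spectrum as the variance changes.

\subsection{Extensive number of moments}

The range $k=o(n)$ in Theorem~\ref{t2} is of optimal order.

\begin{theorem}
\label{t4}
Let $\mu$ be the Gibbs distribution at any $\beta>0$, and let $k\ge8\beta Ln+2\ln N$. Then $p_i^*/\mu_i\to1$ uniformly in $i$.
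\end{theorem}

{\it Proof.} Let $R$ be $Z/N$ times the Taylor polynomial of $e^{\beta E}$ of degree $k$. Then
\[
|N\mu_iR(E_i)-1|\le e^{2\beta Ln}\Big(\frac{e\beta Ln}{k+1}\Big)^{k+1}\le N^{-2}.
\]
Put $t_i=p_i^*/\mu_i$. The identity $\sum_ip_i^*R(E_i)=\sum_i\mu_iR(E_i)$ gives $\sum_it_i\le N+O(1/N)$. Since $\mu$ belongs to the polytope, $\sum_i\ln t_i\ge0$. Hence
\[
\sum_i(t_i-1-\ln t_i)=O(1/N).
\]
Every term is non-negative, so $t_i\to1$ uniformly. $\square$

Under (S2) and (M1), $\max_i\mu_i$ is exponentially small. If $k$ is also at most polynomial in $n$, Eq.~(\ref{obs}) shows that a typical state reproduces the Gibbs average of any given bounded observable.

\section{Small subsystem}
\label{sub}

\subsection{General environment}

Let $\rho_S(\Psi)$ be the density matrix of a subsystem $S$ of fixed dimension $N_1$. Its interaction with the environment need not be neglected. For $s>s_\infty/2$, applying (\ref{typ}) to a basis of observables of $S$ shows that $\rho_S(\Psi)$ is close to the reduction of $\omega$. Therefore, whenever microcanonical windows of length $e^{-\gamma n}$ near $nu$ give a Gibbs state $\rho_\beta$ on $S$, so does the typical superposition. In the setting of Theorem~\ref{t3}, the limit is instead
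\begin{equation}
\rho_S=\alpha\rho_\beta+(1-\alpha)\,{\bf 1}/N_1 .
\end{equation}
This is the subsystem formula of Ref.~\cite{Fine}, with a thermal state in place of the ground state.

The premise concerns averages over exponentially many eigenstates. It is weaker than the thermalization of each eigenstate \cite{Deutsch,Srednicki}. The next example satisfies it even though all eigenstates are product states.

\subsection{Ising systems in random fields}

On increasing cubes in $\mathbb Z^d$ with $n$ sites, let
\begin{equation}
H=U(\sigma^z)+\sum_jh_j\sigma_j^z .
\label{ising}
\end{equation}
Here $U$ is any translation-invariant finite-range polynomial in the $\sigma^z_j$ without a constant term. The fields $h_j$ are independent and have a common smooth density $g$ of compact support. Thus $s_\infty=\ln2$.

The limit $\zeta(\beta)=\lim n^{-1}\ln Z$ exists almost surely and is not random \cite{Bovier}. Being convex, it is differentiable except at countably many points. Fix a point of differentiability $\beta>0$, and put
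\[
u=-\zeta'(\beta),\qquad s=\zeta(\beta)+\beta u .
\]

\begin{theorem}
\label{t5}
Prescribe the first $k$ moments of the Gibbs distribution of (\ref{ising}), where $2\le k=o(n)$. For almost all fields, the assumptions of Theorem~\ref{t2} hold, and so do the following statements.

(a) If $s>\frac12\ln2$, then $\|\rho_S(\Psi)-\rho_S^*\|_1\to0$ in probability for every finite $S$, where $\rho_S^*$ is the reduction of $\rho^*$. Every local limit point of $\rho^*$ is a Gibbs measure of (\ref{ising}) at inverse temperature $\beta$.

(b) If $s<\frac12\ln2$, there are constants $R$ and $q_0>0$ such that a typical state has weight $1-o(1)$ on at most $Rk$ eigenstates. With probability tending to one, the reduced Gibbs state $\rho_\beta$ on any given set $S$ satisfies
\begin{equation}
\tfrac12\|\rho_S(\Psi)-\rho_\beta\|_1\ge1-Rk(1-q_0)^{|S|}-o(1).
\label{far}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{D}. When the Gibbs measure is unique, as in one dimension, part (a) gives convergence to it. By part (b), a subsystem of $O(\ln k)$ spins already detects the failure of equilibrium below the threshold.

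For $U=0$, the entropy $s$ is the average over $g$ of $\ln(2\cosh\beta h)-\beta h\tanh\beta h$. It decreases strictly from $\ln2$ to zero, so there is exactly one critical temperature. For fields narrowly distributed around $h_0$, it lies at $\beta h_0\approx1.05$. The free energy has no singularity there.

\section{Concluding remarks}

1) Unrestricted participation of eigenstates is compatible with the Boltzmann-Gibbs statistics. When the entropy exceeds half of its maximum, fixing the variance in addition to the mean produces the narrow window that is usually postulated.

2) Below this threshold, no subextensive number of moments prevents condensation. The condensate lies inside the spectrum, so the state of a subsystem depends on individual excited eigenstates. If these are thermal, the transition need not be visible locally, but it remains visible in (\ref{entropy}).

3) For general non-commuting interactions, (S2) is an assumption. I have proved it only for the models (\ref{ising}). It fails for a highly degenerate, equally spaced spectrum.

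4) The subsystem state exactly at $s=s_\infty/2$ is not determined here. Neither is the smallest ratio $k/n$ that removes the condensate. The results are statistical, and I make no claim that a particular dynamics generates these ensembles.

\appendix

\section{Proof of Theorem~\ref{t1}}
\label{A}

Let $X_i$ be independent exponential variables with means $p_i^*$. Let $A$ be the matrix with entries $E_i^{\,j}$, $0\le j\le k$, and put $b=Ap^*$. By (\ref{pstar}), the joint density of $X$ depends only on $AX$. Hence $X$ conditioned on $AX=b$ is uniform on the polytope.

The density $f$ of $AX$ on $\mathbb R^{k+1}$ is log-concave and has barycenter $b$. Any such density satisfies $\sup f\le e^{k+1}f(b)$ \cite{Fradelizi}.

Take $t$ with $|t_i|p_i^*\le1/2$. Reweighting by $e^{t\cdot X}$ gives independent exponential variables $X_i'$ with means at least $2p_i^*/3$. If $f_t$ is the density of $AX'$, then
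\[
\langle e^{t\cdot p}\rangle=\frac{f_t(b)}{f(b)}\prod_i\frac1{1-t_ip_i^*}.
\]
Both densities are continuous at the interior point $b$.

An exponential variable of mean $m'$ is the sum of one of mean $m\le m'$ and an independent variable. Indeed, the ratio of their Laplace transforms is
\[
\frac{1+mz}{1+m'z}=\frac m{m'}+\frac{1-m/m'}{1+m'z}.
\]
Thus $AX'$ is distributed as $\frac23AX$ plus an independent vector, and $\sup f_t\le(3/2)^{k+1}\sup f$. Since $-\ln(1-x)-x\le x^2$ for $|x|\le1/2$,
\[
\langle e^{t\cdot(p-p^*)}\rangle\le(3e/2)^{k+1}\exp\sum_it_i^2p_i^{*2}.
\]

Choose $t_i=\pm a_i/[2(\sum_la_l^2p_l^{*2})^{1/2}]$ and put $Y=t\cdot(p-p^*)$. The function $\cosh\sqrt x$ is convex, so
\[
\cosh\sqrt{\langle Y^2\rangle}\le\langle\cosh Y\rangle\le e^{1/4}(3e/2)^{k+1}.
\]
This gives $\langle Y^2\rangle^{1/2}\le2(k+1)$, which is (\ref{lin}). Inequality (\ref{single}) follows by taking a single nonzero $a_i$.

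By (\ref{lin}), the diagonal part of $O$ contributes at most $16(k+1)^2\sum_Bp_i^{*2}$ to (\ref{obs}). Given $p$, the off-diagonal part has zero mean over the phases. Its variance is
\[
\sum_{i\ne l}|O_{il}|^2p_ip_l\le\sum_{i\in B}p_i^2 .
\]
Together with (\ref{single}), this proves (\ref{obs}).

\section{Proof of Theorem~\ref{t2}}
\label{B}

I write $a\lesssim a'$ for $a\le e^{o(n)}a'$, uniformly over the levels involved. For a polynomial $Q$, let $\|Q\|$ be the maximum of $|Q|$ on $[-Ln,Ln]$, and let $\bar Q=\sum_i\mu_iQ(E_i)$. Fix a small $\delta>0$. Take $\varepsilon$ so small that (\ref{count}) holds in $W_{3\varepsilon}\subset(-Ln,0)$.

By Chebyshev's inequality and (M1), every point of the polytope satisfies
\begin{equation}
\sum_{E_i\notin W_\varepsilon}p_i\le(\varepsilon n)^{-2}\sum_i\mu_i(E_i-nu)^2\to0 .
\label{cheb}
\end{equation}

\subsection{Size of the polynomial}

Let $Q$ have degree at most $k$ and be non-negative on the spectrum. Each group in (M2) contains a level at which $Q\lesssim\bar Q$. Lagrange interpolation through these $k+1$ levels amplifies this bound by at most
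\[
\sum_{j=0}^k\frac{(2Ln/b)^k}{j!\,(k-j)!}\le\Big(\frac{4eLn}{bk}\Big)^k=e^{o(n)} .
\]
Markov's inequality $\|Q'\|\le k^2\|Q\|/(Ln)$ then gives
\begin{equation}
\bar Q\le\|Q\|\lesssim\bar Q,\qquad\|Q'\|,\ \|Q''\|\lesssim\bar Q .
\label{size}
\end{equation}
This applies to $P$, for which $\bar P=\sum_ip_i^*P(E_i)=1$.

\subsection{Flatness above the threshold}
\label{flat}

Let $2s-s_\infty>4\delta$. Put $y=e^{-2\delta n}D/N$ and $M=1+\|P''\|\lesssim1$. Any interval of length $y$ in $W_{3\varepsilon}$ contains at least $\frac12e^{-\delta n}Dy\ge1$ levels.

Fix $E_i\in W_\varepsilon$, and write $P_i=P(E_i)$ and $P_i'=P'(E_i)$. On one of the two sides of $E_i$,
\begin{equation}
P(E_i\pm v)\le P_i-|P_i'|v+Mv^2,\qquad0\le v\le2y .
\label{down}
\end{equation}
The levels on this side with $v\le y$ have total $p^*$-weight at most one. Therefore
\[
P_i\ge\frac{e^{-\delta n}Dy}{2N}-My^2=\Big(\frac{e^{\delta n}}2-M\Big)y^2\ge y^2
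\]
for large $n$. In other words,
\begin{equation}
p_i^*\le e^{4\delta n}N/D^2,\qquad E_i\in W_\varepsilon .
\label{upper}
\end{equation}

There is also a level with $y\le v\le2y$, and $P$ is positive at it. Hence (\ref{down}) gives
\[
|P_i'|\le P_i/y+2My\le(1+2M)P_i/y .
\]
It follows that
\begin{equation}
|P(E)/P_i-1|\lesssim e^{-\delta n}\quad\hbox{for }|E-E_i|\le e^{-\delta n}y .
\label{slow}
\end{equation}

\subsection{The polynomial vanishes at most quadratically}

Let $d_i$ be the distance from $E_i$ to the nearest complex root of $P$. I claim that, for any $s$,
\begin{equation}
P(E_i)\gtrsim\min(d_i,1)^2,\qquad E_i\in W_\varepsilon .
\label{lower}
\end{equation}
If $d_i\ge\varepsilon n$, comparing the linear factors of $P$ gives $1\le\|P\|\le(1+2L/\varepsilon)^kP(E_i)$, and the claim follows.

Otherwise let $z$ be the nearest root, so that $x={\rm Re}\,z\in W_{2\varepsilon}$. If $z$ is not real, let $z'=\bar z$. If $z$ is real, it lies between two consecutive levels, at both of which $P>0$. This gap therefore contains another root $z'$, counted with multiplicity. By (S2), $|z-z'|\le e^{-ns/2}$ in this case.

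Put $q=(E-z)(E-z')$ and $Q=P/q$. Both are positive on the spectrum, and $\deg Q\le k-2$. Since $\|q\|=O(n^2)$, Eq.~(\ref{size}) gives $\bar Q\gtrsim1$.

The constraints (\ref{con}) apply to both $Q$ and $E^2Q$. By (M1) and (\ref{size}), the levels with $|E_i|<n|u|/2$ contribute $o(\bar Q)$ to $\bar Q$. Hence
\begin{equation}
\sum_lp_l^*E_l^2Q(E_l)=\sum_l\mu_lE_l^2Q(E_l)\ge\tfrac15n^2u^2\bar Q .
\label{test}
\end{equation}

By (S1), the fraction of levels with $|E_l|>n|u|/4$ is at most $e^{-c_1n}$ for some $c_1>0$. Put $r=e^{-cn}$ with $c=\min(s/4,c_1/3)$. Split the left-hand side of (\ref{test}) into three parts.

(i) The levels with $|E_l|\le n|u|/4$ give at most $n^2u^2\bar Q/16$.

(ii) For the remaining levels with $|E_l-x|>r$,
\[
p_l^*Q(E_l)=\frac1{Nq(E_l)}\le\frac2{Nr^2}.
\]
They give at most $2L^2n^2e^{-c_1n/3}=o(n^2\bar Q)$.

(iii) The levels with $|E_l-x|\le r$ give at most $L^2n^2(|Q(x)|+r\|Q'\|)$. Here $r\|Q'\|=o(\bar Q)$ by (\ref{size}).

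Comparison with (\ref{test}) yields $|Q(x)|\gtrsim1$. Every root $z''$ of $Q$ obeys
\[
|x-z''|\le d_i+|E_i-z''|\le2|E_i-z''| .
\]
Thus $Q(E_i)\ge2^{-k}|Q(x)|\gtrsim1$. Since $q(E_i)\ge d_i^2$, this proves (\ref{lower}).

\subsection{Completion of the proof}
\label{finish}

Put $\ell=e^{2\delta n}\max(D/N,N^{-1/2})$, which is less than one for small $\delta$. Let $B$ be the set of levels in $W_\varepsilon$ that are farther than $\ell$ from the real part of every root. Divide the energy axis around each root into intervals of length $\ell$. Then (\ref{count}) and (\ref{lower}) give
\[
\sum_{i\in B}p_i^*\lesssim\frac{e^{\delta n}}N\Big(D+\frac{D\ell+1}{\ell^2}\Big)\lesssim e^{-\delta n}.
\]
By (\ref{single}), the same bound holds for $\langle\sum_Bp_i\rangle$. The other levels of $W_\varepsilon$ lie in at most $k$ intervals of length at most $2\ell$. Their number is at most
\[
ke^{\delta n}(2D\ell+1)\lesssim e^{3\delta n}\max(D^2/N,1).
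\]
With (\ref{cheb}), this proves (b), because $\delta$ is arbitrary.

The upper bound in (a) follows from (b), since a weight $o(1)$ adds only $o(n)$ to the entropy. The lower bound needs proof only for $2s>s_\infty$. There, (\ref{single}) and (\ref{upper}) give
\[
\Big\langle\sum_{E_i\in W_\varepsilon}p_i^2\Big\rangle\lesssim e^{4\delta n}N/D^2 .
\]
Let $w=1-o(1)$ be the weight of $W_\varepsilon$. By Jensen's inequality, the entropy is at least $-w\ln(\sum_{W_\varepsilon}p_i^2/w)$. Markov's inequality now gives the lower bound.

For (c), choose $\delta$ with $s_\infty-s+3\delta<\gamma<s-\delta$. Cover $W_{\varepsilon/2}$ by disjoint intervals of length $e^{-\gamma n}$ inside $W_\varepsilon$. Each contains exponentially many levels. By (\ref{slow}), $p_i^*$ is constant on each of them up to a uniform factor $1+o(1)$. Replace $p^*$ by its average on each interval, discard the other levels and normalize. This defines $\omega$, and $\|\rho^*-\omega\|_1\to0$ by (\ref{cheb}).

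Let $\Pi$ project on the levels in $W_\varepsilon$. By (\ref{cheb}), replacing $O$ by $\Pi O\Pi$ changes all expectation values by $o(1)$, uniformly. Equations (\ref{obs}) and (\ref{upper}) then give (\ref{typ}).

\section{Proof of Theorem~\ref{t3}}
\label{C}

The prescribed moments can be realized on three levels at $o(n)$ and $n(u\pm\varepsilon_1)+o(n)$, with $\varepsilon_1$ small. The last two have limiting weights $\alpha u/[2(u\pm\varepsilon_1)]$. Thus (M2) holds, and so do (\ref{size}) and the estimates of Sec.~\ref{flat}.

Since $\deg P\le2$, comparing linear factors gives $\|P\|\le(1+2Ln/d_i)^2P(E_i)$. Hence (\ref{lower}) holds at every level. By (S1), the levels with $|E_i|>\varepsilon n$ and $d_i\ge1$ have exponentially small $p^*$-weight.

Consider any limit point $\pi$ of the $p^*$-distribution of $\xi=E/n$. It is supported on zero and on the limits of the roots divided by $n$. Moreover,
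\[
\int\xi\,d\pi=\alpha u\ne0,\qquad\int\xi(\xi-u)\,d\pi=0 .
\]

Suppose that $\pi$ has no atom at $u$. It must then have one atom in $(u,0)$ and another outside $[u,0]$. So $P$ has two real roots, exactly one of which lies between a level near $nu$ and a level near zero. This contradicts the positivity of $P$ on the spectrum.

Therefore one root equals $nu+o(n)$. The other is its complex conjugate or lies in the same gap, so it also equals $nu+o(n)$. Consequently $\pi$ has the weight $\alpha$ at $u$ and $1-\alpha$ at zero.

For $|E|\le\varepsilon'n$, it follows that $P(E)/P(0)=1+O(\varepsilon')$. Letting $\varepsilon'\to0$ proves (\ref{mix}). By (\ref{single}), the weight outside $W_\varepsilon\cup[-\varepsilon n,\varepsilon n]$ is $o(1)$ in probability. In $[-\varepsilon n,\varepsilon n]$ one has $p_i^*=O(1/N)$, so by (\ref{lin}) the weight of this interval tends to $1-\alpha$. The arguments of Sec.~\ref{finish}, applied inside $W_\varepsilon$, give the remaining statements.

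\section{Proof of Theorem~\ref{t5}}
\label{D}

Eigenstates are now configurations $\sigma\in\{\pm1\}^n$, with energies $E_h(\sigma)$ and Gibbs weights $\mu_h(\sigma)$. The symbol $\mathbb E$ denotes the average over the fields. Constants $C$ and $c$ do not depend on $n$.

The roots of $P$ depend on the fields, so the levels must be counted in all windows simultaneously. I do this with high moments. Sorting tuples of configurations by their rank is an idea from the study of local level statistics in spin glasses \cite{BK,BCMN}.

\subsection{Preliminaries}

Given all other spins, each spin takes either value with probability at least some $q_0>0$. Hence $\mu_h(\sigma)\le(1-q_0)^n$, which implies $s>0$. The energy variance is at least $cn$ at all inverse temperatures in $[0,\beta]$, by the conditioning used in Sec.~\ref{coarse}. Thus $u<0$. Conditions (S1) and (M1) hold as explained in the main text, and (M2) will follow from (S2).

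Changing boundedly many fields by bounded amounts changes $\mu_h(\sigma)$ by a bounded factor. The derivatives of $\ln Z$ and $\ln\mu_h(\sigma)$ of any fixed order in the fields are bounded. A linear space of dimension $\varrho$ contains at most $2^\varrho$ configurations.

Consider a tuple $\sigma^1,\sigma^2,\dots$ of fixed length whose first $\varrho$ members are linearly independent. There are $\varrho$ sites on which these members form a matrix with a nonzero integer determinant. Integrating over the fields at these sites gives, for any function $w$,
\begin{multline}
\mathbb E\Big[\prod_l\mu_h(\sigma^l){\bf 1}_{\mu_h(\sigma^l)\le\xi}\prod_{l\le\varrho}|w(E_h(\sigma^l))|\Big]\\
\le C\|w\|_1^\varrho\;\mathbb E\prod_l\mu_h(\sigma^l){\bf 1}_{\mu_h(\sigma^l)\le C\xi}.
\label{int}
\end{multline}

Fix a finite, possibly empty, set $V$ of sites and a configuration $\kappa$ on it. Let $\mu_\kappa(I)$ be the Gibbs probability that $\sigma_V=\kappa$ and $E_h(\sigma)\in I$. The main step is the following statement.

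{\it Lemma. Fix $\gamma\in(0,s)$ and a small $\tau>0$. For every sufficiently small $\varepsilon$, almost surely for large $n$, all intervals $I\subset W_\varepsilon$ of length $e^{-\gamma n}$ satisfy}
\begin{equation}
e^{-2\varepsilon n}\le\frac{\mu_\kappa(I)}{|I|}\le1,\qquad
\frac{\mu_\kappa(I+v)}{\mu_\kappa(I)}=1+O(\tau)
\label{lemma}
\end{equation}
{\it uniformly for $|v|\le1$.}

To prove it, I introduce a smoothed density. Let $G$ be a smooth even function of compact support, with integral one and vanishing moments of orders $1,\dots,M-1$. Put $T=e^{\eta n}$, $G_T(x)=TG(Tx)$ and
\[
f(x)=\sum_{\sigma_V=\kappa}\mu_h(\sigma)\,G_T(x-E_h(\sigma)).
\]
The constant $\eta>0$ is fixed in Sec.~\ref{coarse} and does not depend on $M$.

\subsection{Fine structure of the spectrum}

Fix $\gamma'\in(\gamma,s)$, and divide $W_{2\varepsilon}$ into cells of length $y=e^{-\gamma'n}$. For a cell $I$, put $K={\bf 1}_I/y$ and $w=K-K*G_T$. Then $\|w\|_1\le C$ and $\|w\|_\infty\le C/y$. The difference between $\mu_\kappa(I)/y$ and the average of $f$ over $I$ is
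\[
Y=\sum_{\sigma_V=\kappa}\mu_h(\sigma)\,w(E_h(\sigma)).
\]

Let $\chi$ be a smooth step function of $\ln Z-n(\zeta-\varepsilon)$, equal to zero below $-1$ and to one above $0$. Almost surely, $\chi=1$ for large $n$. I show that, for a suitable integer $r$,
\begin{equation}
\mathbb E[\chi Y^{2r}]\le Ce^{-(\gamma'+3)n}.
\label{moment}
\end{equation}

Put $\Delta=(s-\gamma')/2$ and take $\varepsilon\le\Delta/(1+2\beta)$. Whenever $\chi\,w(E_h(\sigma))\ne0$, one has
\[
\mu_h(\sigma)\le\xi\equiv Cye^{-\Delta n}.
\]
Expand $Y^{2r}$ over tuples $(\sigma^1,\dots,\sigma^{2r})$, and write the rank of a tuple as $2r-m$. Let $m_0=\lceil(\gamma'+3)/\Delta\rceil$. There are three classes of tuples.

(i) {\it Tuples with $m\ge m_0$.} Apply (\ref{int}) to a basis of the tuple, and bound the other $m$ factors $w$ by $C/y$. Given the basis, each other member has at most $2^{2r}$ possible values, each of weight at most $C\xi$. The contribution is at most $C(\xi/y)^{m_0}$, which obeys (\ref{moment}).

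(ii) {\it Tuples with $m<m_0$ in which each member lies in the span of the others.} Such a tuple satisfies a relation $\sum_la_l\sigma^l=0$ with all $a_l\ne0$. The relation can be taken from a finite list that depends only on $r$. This is because the space of relations is determined by the set of columns $(\sigma_j^1,\dots,\sigma_j^{2r})$ that occur.

Draw the $2r$ configurations independently from $\mu_h$, and reveal the columns one at a time. Given the earlier columns, the entries of a column are independent and take each sign with probability at least $q_0$. By the Kolmogorov-Rogozin inequality \cite{Rogozin}, their combination with given nonzero coefficients vanishes with probability at most $C_0/\sqrt r$. The constant $C_0$ depends only on $q_0$.

By (\ref{int}), this class contributes at most $Cy^{-m_0}(C_0/\sqrt r)^n$. Since $m_0$ does not depend on $r$, a large $r$ gives (\ref{moment}).

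(iii) {\it The remaining tuples.} Some member, say $\sigma^1$, lies outside the span of the others. By Cramer's rule, there is a bounded vector $v$, supported on at most $2r$ sites, with $v\cdot\sigma^1=1$ and $v\cdot\sigma^l=0$ for $l>1$. Shifting $h$ by $\lambda v$ shifts only the first energy, by $\lambda$.

Put $\Phi(h)=\chi\prod_l\mu_h(\sigma^l)\prod_jg(h_j)$. After this change of variables, the term equals
\begin{multline*}
\int dh\Big[\Phi(h)-\int G_T(\lambda)\Phi(h+\lambda v)\,d\lambda\Big]\\
\times K(E_h(\sigma^1))\prod_{l>1}w(E_h(\sigma^l)).
\end{multline*}
By Taylor's formula, the $L^1$ norm of the bracket is at most
\[
CT^{-M}\|\partial_v^M\Phi\|_1\le CT^{-M}\,\mathbb E\prod_l\mu_h(\sigma^l).
\]
The sum over these tuples is at most $Cy^{-2r}T^{-M}$. A large $M$ gives (\ref{moment}).

There are $O(ne^{\gamma'n})$ cells. Markov's inequality and the Borel-Cantelli lemma therefore show that, almost surely for large $n$,
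\begin{equation}
|Y|\le e^{-n/(2r)}\quad\hbox{in all cells.}
\label{fineest}
\end{equation}
The integer $r$ does not depend on $\varepsilon$.

\subsection{Smoothed density}
\label{coarse}

Choose a set $A$ of at least $cn$ sites outside $V$ such that no term of $U$ contains two of them. Given the other spins, those in $A$ are independent. The energy is then a constant plus $\sum_{j\in A}a_j\sigma_j$. Here $a_j=h_j+b_j$, and $b_j$ belongs to a finite set that does not depend on $n$.

For small $\eta$, almost surely for large $n$, all conditionings satisfy
\begin{equation}
\sum_{j\in A}\sin^2(a_jt)\ge cn\min(t^2,1),\qquad|t|\le T^2 .
\label{sin}
\end{equation}
For $|t|$ below a small constant, this follows from Hoeffding's inequality for the variables $\min_b(h_j+b)^2$. For larger $|t|$, the boundedness of $g$ gives $\min_b\sin^2[(h_j+b)t]\ge c$ with probability at least $1/2$, uniformly in $t$. Hoeffding's inequality then proves the bound at a given $t$, except with probability $e^{-cn}$. The sum has Lipschitz constant $O(n)$, so a union bound over $O(T^2)$ values of $t$ suffices.

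Let $f_0$ be the analog of $f$ for one conditional distribution. Let $\Gamma(\theta)$ be the logarithm of the conditional average of $e^{\theta E}$. For $|\theta|\le1$, one has $cn\le\Gamma''\le Cn$. By (\ref{sin}), the characteristic function of $E$ after reweighting by $e^{\theta E}$ has modulus at most $e^{-cn\min(t^2,1)}$ for $|t|\le T^2$.

Fourier inversion gives, uniformly in $x$, $\theta$ and the conditioning,
\begin{equation}
f_0(x)=\frac{e^{\Gamma(\theta)-\theta x}}{\sqrt{2\pi\Gamma''(\theta)}}
\Big[e^{-\frac{(x-\Gamma'(\theta))^2}{2\Gamma''(\theta)}}+o(1)\Big].
\label{llt}
\end{equation}
Indeed, the transform of $G_T(x)e^{\theta x}$ is $1+o(1)$ for $|t|\le1$, and it is everywhere at most $C(1+|t|/T)^{-3}$. The range $|t|\le n^{-2/5}$ yields the Gaussian term. The subsequent ranges up to $1$, up to $T^2$ and beyond contribute $O(e^{-cn^{1/5}})$, $O(Te^{-cn})$ and $O(1/T)$. These are $o(n^{-1/2})$ if $\eta$ is small enough.

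Let $|v|\le1$. If $x=\Gamma'(\theta)$ for some $|\theta|\le\tau/2$, then (\ref{llt}) gives $|f_0(x+v)-f_0(x)|\le\tau f_0(x)$. Otherwise use (\ref{llt}) with $\theta=\pm\tau/2$. Since $\Gamma-\theta\Gamma'\le-cn\theta^2$, it gives $|f_0(x+v)|\le e^{-c_\tau n}$ for some $c_\tau>0$. Averaging over the conditioning yields
\begin{equation}
|f(x+v)-f(x)|\le\tau f(x)+3e^{-c_\tau n}.
\label{harnack}
\end{equation}
Taking $\theta=0$ in (\ref{llt}) also gives $f\le C/\sqrt n$.

Now let $\tau\le1/10$ and $\varepsilon<\min[c_\tau,1/(2r)]$. By (M1) and the bound on conditional spin probabilities, $\mu_\kappa(W_\varepsilon)\ge c$. Hence (\ref{fineest}) shows that $f\ge c/n$ somewhere in a cell that meets $W_\varepsilon$. Iterating (\ref{harnack}) from this point gives
\[
f\ge\frac cn(1-2\tau)^{3\varepsilon n+1}\ge e^{-\varepsilon n}
\]
throughout $W_{2\varepsilon}$. The additive errors in (\ref{fineest}) and (\ref{harnack}) are therefore $o(f)$ there. An interval of length $e^{-\gamma n}$ is a union of exponentially many cells, up to its two ends. This proves the Lemma.

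\subsection{Level counting and equilibrium}

Let $\cN_\kappa(I)$ count the levels in $I$ with $\sigma_V=\kappa$. For an interval of length $e^{-\gamma n}$ centered at $x$,
\begin{equation}
\cN_\kappa(I)=Ze^{\beta x}\mu_\kappa(I)\,[1+o(1)].
\label{convert}
\end{equation}
With $V$ empty, the Lemma gives $\cN(I)=D|I|e^{O(\varepsilon n)}$. Take $\gamma=s-\delta/2$, and cover or fill an arbitrary interval by intervals of this length. This proves (S2).

For (a), choose $\gamma\in(\ln2-s,\,s)$. Let $V$ contain $S$ and all sites that interact with it. If $\kappa$ and $\kappa'$ differ only on $S$, replacing $\kappa$ by $\kappa'$ changes the energy by a constant $\Delta E$. By (\ref{lemma}) and (\ref{convert}),
\[
\cN_{\kappa'}(I)=\cN_\kappa(I-\Delta E)=e^{-\beta\Delta E}\cN_\kappa(I)\,[1+O(\tau)] .
\]
This relation survives mixing over intervals. By Theorem~\ref{t2}(c), it therefore holds for the marginals of $\rho^*$, up to $o(1)$.

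Since $\tau$ and $V$ are arbitrary, every limit point of $\rho^*$ has Boltzmann conditional probabilities in every finite $S$. This is the definition of a Gibbs measure. The convergence of $\rho_S(\Psi)-\rho_S^*$ to zero follows from (\ref{typ}).

\subsection{Size of the condensate}

For (b), choose $\gamma\in(s,\frac12\ln2)$. By Theorem~\ref{t2}(b), the weight is carried by at most $k$ intervals of length $e^{-\gamma n}$ in $W_\varepsilon$. Each lies in one of $O(ne^{\gamma n})$ fixed intervals $I$ of twice this length.

Almost surely, $Z\le e^{n(\zeta+\varepsilon)}$ for large $n$. On this event, every configuration with energy in $I$ has $\mu_h\ge e^{-n[s+(1+2\beta)\varepsilon]}$. By (\ref{int}) with $w={\bf 1}_I$ and $\xi=1$, the probability that this event occurs and $I$ contains $\varrho$ linearly independent configurations is at most
\[
C\big(|I|\,e^{n[s+(1+2\beta)\varepsilon]}\big)^\varrho .
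\]
For small $\varepsilon$ and large $\varrho$, this is summable over $I$ and $n$. Thus, almost surely for large $n$, each interval contains at most $R=2^{\varrho-1}$ levels.

The resulting $Rk$ configurations have at most $Rk$ different restrictions to $S$. The projector on these restrictions has expectation $1-o(1)$ in $\rho_S(\Psi)$. Its expectation in $\rho_\beta$ is at most $Rk(1-q_0)^{|S|}$. This proves (\ref{far}).

\end{document}
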